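# Complex zeros of horocycle eigenfunctions: a logarithmic error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubashinskiy proved that the nodal currents of complexified horocycle eigenfunctions of weight $\tau$ satisfy $\mathcal Z=\tau\omega+o(\tau)$ for an explicit current $\omega$. On a compact hyperbolic surface we replace $o(\tau)$ by $O(\sigma\log(\tau/\sigma))$ for every eigenfunction, where $\sigma^2=1+|\lambda|$ and $\lambda$ is the eigenvalue. For bounded $\lambda$ the error is $O(\log\tau)$, and the underlying estimate for the potential is sharp. We deduce equidistribution of zeros in most balls, down to the optimal scale up to a logarithm. For integer weights we also find the limit law above the horocycle energy, with no ergodicity hypothesis.

## 1. Introduction

### Setting

Let $\Gamma$ be a torsion-free cocompact lattice in $G=\mathrm{PSL}_2(\mathbb R)$. Give $Y=\Gamma\backslash\mathbb H$ and $X=\Gamma\backslash G$ their natural probability measures. A *$\tau$-form* is a function on $\mathbb H$ with
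$$u(\gamma z)=\kappa(\gamma)\Big(\frac{cz+d}{c\bar z+d}\Big)^{\tau}u(z),\qquad \gamma\in\Gamma,\quad |\kappa(\gamma)|=1 .$$
We study $\tau$-forms, with $\tau>0$ real, such that
$$D^\tau u:=\big(-y^2(\partial_x^2+\partial_y^2)+2i\tau y\partial_x\big)u=\lambda u,\qquad \int_Y|u|^2=1. \tag{1}$$
The eigenvalue $\lambda$ may have either sign. Put
$$\sigma=(1+|\lambda|)^{1/2},\qquad S=\tau/\sigma .$$
The *horocycle regime* is $S\to\infty$. For example, repeatedly raising the weight of a Maass form gives $\tau\to\infty$ with $\lambda$ fixed.

The function $u$ has a holomorphic extension $u^{\mathbb C}$ to the maximal Grauert tube
$$\mathcal G=\{(Z,\tilde Z):\operatorname{Im}Z>0>\operatorname{Im}\tilde Z\},$$
in which $\mathbb H$ is the set $\tilde Z=\bar Z$ (see [D], [V]). The group $G$ acts diagonally. Its orbits are represented by
$$P_t=\Big(i\frac{1+t}{1-t},\,-i\Big),\qquad 0\le t<1,$$
and $(g,t)\mapsto gP_t$ is a diffeomorphism $G\times(0,1)\to\mathcal G\setminus\mathbb H$. Define
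$$\Phi=\tfrac12\operatorname{dist}\big(Z,\overline{\tilde Z}\big)+\tfrac12\log\frac{|\operatorname{Im}\tilde Z|}{\operatorname{Im}Z},\qquad U=|u^{\mathbb C}|e^{-\tau\Phi}.$$
Then
$$\Phi(P_t)=0,\qquad \Phi(gP)=\Phi(P)+\log\Big|\frac{cZ+d}{c\tilde Z+d}\Big|. \tag{2}$$
Hence $U$ is $\Gamma$-invariant. In the horocycle coordinates of [D], formula (2) applied to a rotation gives
$$-2\Phi=\log\frac{2+(t^2-2t)(1+\cos\theta)}{2+(t^2+2t)(1+\cos\theta)},$$
which is the function $B_0$ of that paper. The nodal current and its limit are
$$\mathcal Z_u=\tfrac i\pi\partial\bar\partial\log|u^{\mathbb C}|,\qquad \omega=\tfrac i\pi\partial\bar\partial\Phi .$$

### Previous results

Zelditch [Z3] found the limit of the complex nodal currents of quantum ergodic Laplace eigenfunctions. In negative curvature, Chang and Zelditch [CZ] localized this to logarithmically shrinking balls, along a density-one subsequence.

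Dubashinskiy [D] treated the horocycle regime with $\lambda\ge0$. For quantum ergodic sequences on $\mathbb H$ obeying a uniform local $L^1$ bound, he proved that $\log U=o(\tau)$ in $L^1_{\rm loc}(\mathcal G)$, and hence that $\mathcal Z_u=\tau\omega+o(\tau)$. His main example is (1), where quantum ergodicity is automatic [Z2]. The proof uses compactness and gives no rate.

The best rate I know for mass equidistribution in this regime is due to Charles and Lefeuvre [CL]; see also the survey [L]. Fix, for the rest of the paper,
$$0<\delta<\tfrac12,\qquad \delta(1-\delta)\le\lambda_1(Y).$$
When $|\lambda|\lesssim\tau^{2-\ell}$, they obtain the rate $\tau^{-\delta\min(\ell,1/15)/4100}$ against $C^{17}$ symbols. I know of no previous error term for $\mathcal Z_u$.

### New results

**Theorem 1.** *There is $C=C(\Gamma)$ such that every solution of (1) with $S\ge C$ satisfies*
$$\sup_{0\le t<1}\int_X\big|\log U(gP_t)\big|\,dg\le C\sigma\log S .$$
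*If also $|\lambda|\le\tau$ and $0<t<1$, the integral is at least $\frac14\log\tau-C_t$.*

The upper bound equals $C\tau(\log S)/S$, so it is $o(\tau)$ throughout the horocycle regime. For bounded $\lambda$ it has the exact order $\log\tau$. It holds on every slice, from the real surface to the boundary of the tube. Small eigenvalues of $Y$ affect only the constant.

**Corollary 2.** *Let $S\ge C$ and let $\mathcal K\subset\mathcal G$ be compact.*

*(a) For every test $(1,1)$-form $\eta$ supported in $\mathcal K$,*
$$|\langle\mathcal Z_u-\tau\omega,\eta\rangle|\le C_{\mathcal K}\,\sigma\log S\,\|\eta\|_{C^2}.$$

*(b) Fix a test form $\eta$ supported in the unit ball of $\mathbb C^2$. Let $\eta_{P,\rho}$ have at $Q$ the coefficients of $\eta$ at $(Q-P)/\rho$, and put*
$$\operatorname{err}(P,\rho)=(\tau\rho^4)^{-1}|\langle\mathcal Z_u-\tau\omega,\eta_{P,\rho}\rangle|.$$
*For small $\rho$,*
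$$\int_{\mathcal K}\operatorname{err}(P,\rho)\,dP\le C_{\mathcal K,\eta}\frac{\log S}{S\rho^2},\qquad \sup_{P\in\mathcal K}\operatorname{err}(P,\rho)\le C_{\mathcal K,\eta}\frac{\log S}{S\rho^6}.$$

For bounded $\lambda$, the zeros therefore equidistribute in most balls of radius $\rho\gg\sqrt{\log\tau/\tau}$. This scale is optimal up to the logarithm. Indeed, the zero set has locally area $O(\tau)$, so by Lelong's area bound its $\rho$-neighbourhood has volume $O(\tau\rho^2)$.

The main input is a quantitative version of the growth theorem of [D]. Let $\mathfrak m_t$ be the probability density on $X$ proportional to $U(gP_t)^2$; thus $\mathfrak m_0=|u|^2$. Fix a smooth probability density $j$ supported near $0$ in $\mathfrak{sl}_2(\mathbb R)$, and put $A_\rho f(x)=\int f(x\exp\rho\xi)j(\xi)\,d\xi$.

**Theorem 3.** *There is $C=C(\Gamma,\delta,j)$ such that for $S\ge C$ and $0\le t<1$:*

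*(a) $\big|\int_X a\,\mathfrak m_t-\int_Xa\big|\le CS^{-\delta}\|a\|_{H^2(X)}$ for all $a\in H^2(X)$;*

*(b) if $S^{-1/2}\le\rho\le1$ and $\varepsilon\ge CS^{-\delta/12}$, then*
$$\operatorname{vol}\{x:|A_\rho\mathfrak m_t(x)-1|>\varepsilon\}\le\frac{C}{\varepsilon^2\rho^2S}.$$

When $|\lambda|\lesssim\tau^{2-\ell}$ with $0<\ell\le2$, part (a) gives these densities the exponent $\delta\ell/2$.

Finally, for integer weights we remove the hypothesis $\lambda=o(\tau^2)$. We regard $t$ as a function on $\mathcal G$.

**Theorem 4.** *Take any sequence of solutions of (1) with $\tau\in\mathbb N$, $\kappa=1$, $\tau\to\infty$ and $\lambda/\tau^2\to\beta^2$, where $0\le\beta<\infty$. Then in $L^1_{\rm loc}(\mathcal G)$,*
$$\tau^{-1}\log|u^{\mathbb C}|\to\Phi+\psi_\beta(t),\qquad \psi_\beta(t)=\int_0^t\frac{\sqrt{1+\beta^2(1-s^2)}-1}{1-s^2}\,ds .$$
*Hence $\tau^{-1}\mathcal Z_u\to\frac i\pi\partial\bar\partial(\Phi+\psi_\beta)$.*

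All these results concern compact quotients. I do not claim that the dependence on $\sigma$ is optimal, or that the logarithm is needed in Corollary 2. Theorem 4 has no rate and rests on the full support theorem of Dyatlov and Jin [DJ].

### Method and credit

As in [Z1, Z2], we place $u$ in a ladder $(u_n)$ of forms of different weights. The spectral coefficients of $u_{n+m}\bar u_n$ satisfy a recurrence in $n$. For frequencies up to $M$, we bound them at $n\asymp M\sigma$ and propagate the bound to $n\ge\tau$. This shows that holes of radius $\rho$ in the mass occupy volume $O(1/S\rho^2)$. In such a hole $|\log U|$ has average $O(\tau\rho^2+\sigma+\log\tau)$, so the term $\tau\rho^2$ costs $O(\sigma)$ on each dyadic scale.

Lemma 5 is a uniform version of the Sobolev bounds of Bernstein and Reznikov [BR1, BR2]. Their $L^4$ bound for the $K$-types of a fixed representation [BR3] suggested the variance estimate. The sequence $d_m$ in Section 5 is a horocycle-invariant distribution, as in [FF]. Deducing quantitative information on zeros from local lower bounds is an idea found in [BNS, LMR].

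Implied constants may depend on $\Gamma$, $\delta$ and fixed cutoffs. We write $(\nabla v)_n=v_{n+1}-v_n$ and $\langle m\rangle=1+|m|$. Unmarked norms are $L^2$ or $\ell^2$ norms.

## 2. Ladders

For $g$ in the universal cover $\tilde G$, put $(u|g)(z)=\big(\frac{c\bar z+d}{cz+d}\big)^\tau u(gz)$, with the branch fixed by continuity. The lift $u_\tau(g)=(u|g)(i)$ transforms by a unitary character of the preimage of $\Gamma$. If $f$ and $f'$ transform by this character, then $f\bar f'$ is a function on $X$.

In Iwasawa coordinates $(z,\theta)$ we have $u_\tau=e^{i\tau\theta}u(z)$. Right multiplication by the rotation $k_\theta$ shifts the angle by $\theta$. The left-invariant complex vector fields
$$W=-i\partial_\theta,\qquad R=e^{i\theta}(2iy\partial_z+W),\qquad L=\bar R$$
satisfy $R^*=-L$, $[W,R]=R$, $[W,L]=-L$ and $[R,L]=2W$. The Casimir operator $\Omega=-LR-W(W+1)$ acts as $D^n$ in weight $n$. The operator
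$$\mathcal L=\Omega+2W^2=-\tfrac12(LR+RL)+W^2$$
is elliptic and nonnegative.

Applying $R$ and $L$ to $u_\tau$ and normalizing gives the *ladder* $(u_n)_{n\in\tau+\mathbb Z}$:
$$Wu_n=nu_n,\quad Ru_n=\alpha_nu_{n+1},\quad Lu_{n+1}=-\alpha_nu_n,\quad \alpha_n=\sqrt{n(n+1)+\lambda}. \tag{3}$$
If the ladder terminates below, we set the remaining $u_n$ and $\alpha_n$ equal to zero. The nonzero $u_n$ are orthonormal. Since they are analytic vectors, their closed span is $\tilde G$-invariant. If $S\ge1$, all $u_n$ with $n\ge\sigma$ are nonzero. For $n\ge2\sigma$,
$$\alpha_n=n+\tfrac12+O(\sigma^2/n),\qquad \frac{d\alpha_n}{dn}=1+O(\sigma^2/n^2). \tag{4}$$

Let $H=(R+L)/2$, a real vector field. The commutation relations give
$$W_r:=e^{rH}We^{-rH}=\cosh r\,W-\tfrac12\sinh r\,(R-L).$$
On the coefficients of $\sum v_nu_n$, this operator acts by
$$(W_rv)_n=e^{-r}nv_n+\tfrac12\sinh r\,(2nv_n-\alpha_{n-1}v_{n-1}-\alpha_nv_{n+1}). \tag{5}$$

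**Lemma 5.** *For any ladder and any $N\ge\sigma$, we have $\sum_{|n|\le N}|u_n|^2\lesssim N$ pointwise. For finitely supported $v$ and every $r$,*
$$\Big\|\sum v_nu_n\Big\|_\infty^2\lesssim\sigma\|v\|^2+\sigma^{-1}\|W_rv\|^2 .$$

*Proof.* Let $\pi_n=(1+|n|/N)^{-10}$ and $\Theta=\sum\pi_n|u_n|^2$, a function on $Y$. The series converges in $C^1$, because elliptic estimates give $\|u_n\|_{C^1}\lesssim(|n|+\sigma)^3$. By (3),
$$R\Theta=\sum(\pi_n-\pi_{n+1})\alpha_nu_{n+1}\bar u_n .$$
Since $|\pi_n-\pi_{n+1}|\alpha_n\lesssim\pi_n$, we get $|d\Theta|\lesssim\Theta$. As $Y$ is compact and connected, $\max\Theta\lesssim\int\Theta\lesssim N$. This proves the first claim.

Dyadic summation gives $\sum(\sigma+n^2/\sigma)^{-1}|u_n|^2\lesssim1$. By Cauchy–Schwarz,
$$\|f\|_\infty^2\lesssim\sigma\|f\|^2+\sigma^{-1}\|Wf\|^2$$
for every smooth $f$ in the closed span of the ladder. Apply this to the right translate $e^{-rH}\sum v_nu_n$. ∎

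## 3. An a priori bound

Choose an orthonormal basis $\mathcal B$ of the mean-zero functions in $L^2(X)$ with $W\phi=m\phi$ and $\Omega\phi=\mu\phi$. Here $m\in\mathbb Z$, and $\mu$ is either a positive Laplace eigenvalue of $Y$ or $k(1-k)$ for an integer $k\ge1$.

For $M\ge1$, let $\mathcal B_M$ consist of those $\phi$ with $\mu+2m^2\le M^2$. Since $\mu+m^2\ge0$, they have $|m|\le M$ and $|\mu|\le M^2$.

For smooth $\phi$ of weight $m$, put
$$c_n(\phi)=\langle u_{n+m}\bar u_n,\phi\rangle .$$
Then $|c_n(\phi)|\le\|\phi\|_\infty$. From $R^*=-L$ and (3),
$$c_n(R\phi)=\alpha_{n+m}c_n(\phi)-\alpha_nc_{n+1}(\phi). \tag{6}$$

Set $N=C_0M\sigma$, where the large constant $C_0=C_0(\Gamma)$ will be fixed in Section 4. Take $\chi\in C_c^\infty(1,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac32,\frac72]$. Put $\chi_n=\chi(n/N)$ and
$$I(\phi)=\frac1N\int_{|\xi|\le1/\sigma}\Big|\sum_n\chi_n\chi_{n+m}c_n(\phi)e^{in\xi}\Big|^2d\xi .$$

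**Lemma 6.** $\sum_{\phi\in\mathcal B_M}I(\phi)\lesssim_{C_0}M$.

*Proof.* Let $T=\sum\chi_nu_n$. We first show that
$$\int_{-1/M}^{1/M}|T(gk_\theta)|^2d\theta\lesssim\sigma\qquad\text{for all }g. \tag{7}$$
Let $f$ have norm one in $L^2(-1/M,1/M)$. Then
$$\int f(\theta)T(gk_\theta)\,d\theta=\sum v_nu_n(g),\qquad v_n=\chi_n\int f(\theta)e^{in\theta}d\theta .$$
Parseval's identity and $N\ge M$ give $\|\nabla^kv\|\lesssim M^{-k}$ for $k=0,1,2$. Choose $r$ with $\sinh r=M$. By (4) and (5),
$$\|W_rv\|\lesssim\Big(\frac NM+\frac{M\sigma^2}N\Big)\|v\|+M\|\nabla v\|+MN\|\nabla^2v\|\lesssim\sigma .$$
Lemma 5 and duality give (7).

Now consider the function $G_\xi(g)=T(g)\overline{T(gk_{-\xi})}$ on $X$. The sum inside $I(\phi)$ equals $\langle G_\xi,\phi\rangle$. By (7), the integral of $|G_\xi|$ over any rotation arc of length $1/M$ is $O(\sigma)$.

Convolve $G_\xi$ in $\theta$ with the Fejér kernel of order $2\lceil M\rceil$. This kernel is $O(M(1+M|\theta|)^{-2})$ on $[-\pi,\pi]$, so the result is $O(M\sigma)$ pointwise. The convolution multiplies each weight $|m|\le M$ by at least $\frac12$. Bessel's inequality gives
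$$\sum_{\phi\in\mathcal B_M}|\langle G_\xi,\phi\rangle|^2\lesssim M^2\sigma^2 .$$
Integrate over $|\xi|\le1/\sigma$ and divide by $N$. ∎

## 4. Propagation along the ladder

**Proposition 7.** *If $C_0$ is large enough, the following hold for $\phi\in\mathcal B_M$ and $n\ge4N$.*

*(i) If $\mu\notin(0,\frac14]$, then $|c_n(\phi)|^2\lesssim(N/n)I(\phi)$.*

*(ii) If $\mu=\nu(1-\nu)$ with $0<\nu\le\frac12$, then*
$$|c_n(R\phi)-(m+\nu)c_n(\phi)|^2\lesssim(N/n)I(\phi).$$
*Moreover, $|c_n(\phi)|^2\lesssim_{\nu'}(N/n)^{2\nu'}I(\phi)$ whenever $0\le\nu'\le\nu$ and $\nu'<\frac12$.*

*Proof.* Implied constants in this proof are independent of $C_0$. Write $c_n=c_n(\phi)$, $p=n+m$ and $b_n=\alpha_n\alpha_p$. By (3) and the Leibniz rule,
$$\Omega(u_p\bar u_n)=(2pn+2\lambda)u_p\bar u_n-b_nu_{p+1}\bar u_{n+1}-b_{n-1}u_{p-1}\bar u_{n-1}.$$
Pairing with $\phi$ gives
$$b_n(c_{n+1}-c_n)-b_{n-1}(c_n-c_{n-1})=-(\mu+V_n)c_n, \tag{8}$$
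where
$$V_n=m^2-\tfrac12(\alpha_p-\alpha_n)^2-\tfrac12(\alpha_{p-1}-\alpha_{n-1})^2 .$$

From now on $n\ge N$. By (4), $V_n=O(M^2\sigma^2/n^2)$, so we may assume $|V_n|\le1$. Put
$$\ell_n=\sqrt{b_n},\qquad h_n=1/\ell_n,\qquad \epsilon_n=M\sigma/n^2 .$$
Then $\sum_{n\ge N}\epsilon_n\lesssim1$, $h_n=1/n+O(\epsilon_n)$ and $\ell_{n-1}/\ell_n=1-h_n+O(\epsilon_n)$.

Set $z_n=\ell_{n-1}(c_n-c_{n-1})$. Equation (8) becomes
$$z_{n+1}=(1-h_n)z_n-h_n\mu c_n+O\big(\epsilon_n(|c_n|+|z_n|)\big),\qquad c_{n+1}=c_n+h_nz_{n+1}.$$
For $\mu\ge0$, give $w=(c,z)$ the norm $|w|_\mu^2=|c|^2+|z|^2/(1+\mu)$. Since $h_n\sqrt{1+\mu}\lesssim1$, we have, in this norm,
$$w_{n+1}=B_{h_n}w_n+O(\epsilon_n|w_n|_\mu),\qquad B_h=\begin{pmatrix}1-h^2\mu&h(1-h)\\-h\mu&1-h\end{pmatrix}. \tag{9}$$
Let $E$ be the value of $|w_n|_\mu^2$ at the first index $n\ge N$.

**Step 1: $\mu>\frac14$.** Consider the form
$$Q_h(w)=\mu|c|^2+(1-h\mu)\operatorname{Re}(c\bar z)+(1-h)|z|^2 .$$
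For real $w$ it equals $-h^{-1}\det(w,B_hw)$. Since $\det B_h=1-h$, it satisfies $Q_h(B_hw)=(1-h)Q_h(w)$.

The spectrum of $Y$ is discrete, so $\mu-\frac14\gtrsim1$. Also $h_n\sqrt\mu\lesssim1/C_0$. Hence $Q_{h_n}(w)\asymp\mu|w|_\mu^2$ for large $C_0$. Furthermore,
$$|Q_{h_{n+1}}-Q_{h_n}|\lesssim n^{-2}\sqrt\mu\,Q_{h_n}\le\epsilon_nQ_{h_n}.$$
Thus $Q_{h_{n+1}}(w_{n+1})=(1-1/n+O(\epsilon_n))Q_{h_n}(w_n)$, and
$$|w_n|_\mu^2\asymp(N/n)E. \tag{10}$$

**Step 2: $\mu=\nu(1-\nu)$ with $0\le\nu\le\frac12$.** Put $e_n=z_n+\nu c_n$. Up to errors $O(\epsilon_n|w_n|_\mu)$, equation (9) reads
$$c_{n+1}=\Big(1-\frac\nu n\Big)c_n+\frac{e_n}n,\qquad e_{n+1}=\Big(1-\frac{1-\nu}n\Big)e_n .$$
Each step multiplies $|c_n|+(\frac12-\nu')^{-1}|e_n|$ by at most $1-\nu'/n+O_{\nu'}(\epsilon_n)$. Therefore
$$|w_n|_\mu^2\lesssim_{\nu'}(N/n)^{2\nu'}E. \tag{11}$$
Using (11) with $\nu'=0$, we get
$$\sqrt{n+1}\,|e_{n+1}|\le\sqrt n\,|e_n|+O(\epsilon_n\sqrt{nE}).$$
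Summing gives
$$|e_n|^2\lesssim(N/n)E. \tag{12}$$
By (4) and (6),
$$c_n(R\phi)=(\alpha_p-\alpha_n)c_n-\frac{\alpha_n}{\ell_n}z_{n+1}=(m+\nu)c_n-e_n+O\Big(\frac Nn\sqrt E\Big). \tag{13}$$

**Step 3: $\mu=0$.** Here $m\ne0$, since $\phi$ is nonconstant. We claim that $c_n\to0$.

If $m=1$, then $L\phi=0$. Hence
$$0=\langle R|u_n|^2,\phi\rangle=\alpha_nc_n-\alpha_{n-1}c_{n-1},$$
which proves the claim. If $m\ge2$, then $\phi=R\phi'$ with $\phi'$ of weight $m-1$ and $\Omega\phi'=0$. The claim follows by induction from (12) and (13), applied to $\phi'$. Negative $m$ follow by complex conjugation.

Now $e_n=z_n$, so (12) gives
$$|c_n|\le\sum_{k>n}|z_k|/\ell_{k-1}\lesssim\sqrt{NE/n}. \tag{14}$$

**Step 4: $E\lesssim I(\phi)$ for all $\mu\ge0$.** For $N\le n\le5N$ we have $|w_n|_\mu^2\asymp E$. This follows from (10) if $\mu>\frac14$, and directly from (9) otherwise.

Let $f_n=\chi_n\chi_{n+m}c_n$, so that $f_n=c_n$ on $[2N,3N]$. Choose $0\le\zeta_n\le1$ supported in $[2N+1,3N-1]$, equal to $1$ on $[7N/3,8N/3]$, with $|\nabla\zeta|\lesssim1/N$. Multiply (8) by $\zeta_n\bar c_n$ and sum by parts:
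$$\sum\zeta_n|z_{n+1}|^2=\sum\zeta_n(\mu+V_n)|c_n|^2-\sum(\nabla\zeta)_n\ell_nz_{n+1}\bar c_{n+1}.$$
Dividing by $1+\mu$ and adding $\|f\|^2$ to both sides gives
$$NE\lesssim\|f\|^2+\|f\|\sqrt{NE}.$$
Hence $\|f\|^2\gtrsim NE$.

On the other hand, $|\nabla f|\lesssim M\sqrt E/N$. With $\hat f(\xi)=\sum f_ne^{in\xi}$, Parseval's identity gives
$$\int_{1/\sigma\le|\xi|\le\pi}|\hat f|^2\lesssim\sigma^2\|\nabla f\|^2\lesssim C_0^{-2}NE .$$
For large $C_0$, at least half of $\int_{-\pi}^\pi|\hat f|^2$ therefore comes from $|\xi|\le1/\sigma$. Thus $I(\phi)\gtrsim E$. Together with (10)–(14), this proves the proposition for $\mu\ge0$.

**Step 5: $\mu\le-2$.** Put $y_n=b_{n-1}(c_n-c_{n-1})$. Then
$$y_{n+1}=y_n+q_nc_n,\qquad c_{n+1}=c_n+y_{n+1}/b_n,\qquad q_n=-\mu-V_n\ge1 .$$
Consider a nonzero bounded real solution on $n\ge N$. If $c_n\ge0$ and $y_n\ge0$ at some index, then both sequences become positive and increasing. Then $y_k$ grows at least linearly, and $c_k\to\infty$ because $b_k\asymp k^2$. This is impossible, and the same argument applies to $-c$.

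Hence $c_ny_n<0$ for all $n$. It follows that $c_n$ has constant sign and decreasing modulus. In particular such solutions never vanish, so the bounded solutions form a space of dimension at most one. After multiplying by a complex number of modulus one, we may assume that our sequence $c_n$, if nonzero, is positive.

Now $y_n$ is negative and increasing. So $\sum c_n<\infty$, and $c_n=\sum_{k>n}|y_k|/b_{k-1}$. For $n\ge4N$ this gives $c_n\lesssim|y_n|/n$. It also gives
$$c_*:=\min_{2N\le k\le3N}c_k\ge\sum_{3N<k\le4N}|y_k|/b_{k-1}\gtrsim|y_n|/N .$$
Thus $c_n\lesssim(N/n)c_*$. Finally, by positivity, the sum inside $I(\phi)$ has real part $\gtrsim Nc_*$ for $|\xi|\le1/(4N)$. Hence $I(\phi)\gtrsim c_*^2$. ∎

We now fix $C_0$.

## 5. Proof of Theorem 3

We prove the theorem for $|F|^2$, where $F=\sum_{n\ge\tau}a_nu_n$ is any unit vector. By (18) below, $\mathfrak m_t$ has this form. For $\phi$ of weight $m$,
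$$\langle|F|^2,\phi\rangle=\sum_na_{n+m}\bar a_nc_n(\phi),\qquad\text{so}\qquad|\langle|F|^2,\phi\rangle|\le\sup_{n\ge\tau}|c_n(\phi)|. \tag{15}$$
Proposition 7 applies to all $n\ge\tau$ when $M\le S/(4C_0)$, and then $N/n\lesssim M/S$.

Let $\Pi_M$ be the spectral projector onto $\mathcal L\le M^2$. The local Weyl law on the three-manifold $X$ gives
$$\|\Pi_Mf\|\lesssim M^{3/2}\|f\|_1. \tag{16}$$

**Part (a).** For $M\le S/(4C_0)$, Lemma 6, Proposition 7 and (15) give
$$\|\Pi_M(|F|^2-1)\|^2\lesssim M(M/S)^{2\delta}\le M^2S^{-2\delta}.$$
Use (16) for larger $M$. A dyadic decomposition of $a$ bounds the error by a constant times
$$\|a\|_{H^2}\Big(\sum_{M\lesssim S}M^{-1}S^{-\delta}+\sum_{M\gtrsim S}M^{-1/2}\Big)\lesssim S^{-\delta}\|a\|_{H^2}.$$

**Part (b).** The eigenvalues in $(0,\frac14]$ may contribute too much in $L^2$. We show that their main contribution is small in $L^\infty$. Put $M_1=S^{2/3}$. We claim that
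$$|F|^2=1+f_1+f_2,\qquad\|f_1\|_\infty\lesssim S^{-\delta/12},\qquad\|\Pi_Mf_2\|\lesssim M/\sqrt S\quad(1\le M\le M_1). \tag{17}$$

By Lemma 6 and Proposition 7(i), the $\phi\in\mathcal B_M$ with $\mu\notin(0,\frac14]$ contribute $O(M^2/S)$ to $\|\Pi_M|F|^2\|^2$. We may choose the rest of $\mathcal B$ to consist of finitely many ladders $(\phi_m)_{m\in\mathbb Z}$. Each has $\mu=\nu(1-\nu)$ with $\delta\le\nu\le\frac12$, and
$$R\phi_m=\beta_m\phi_{m+1},\qquad\beta_m=\sqrt{(m+\nu)(m+1-\nu)}.$$

Fix one such ladder. Define $d_m$ by $d_0=1$ and $\beta_md_{m+1}=(m+\nu)d_m$. Then
$$\beta_{m-1}d_{m-1}=(m-\nu)d_m,\qquad|d_m|\asymp\langle m\rangle^{\nu-1/2}.$$
For $n\ge\tau$, put $r_m=\beta_mc_n(\phi_{m+1})-(m+\nu)c_n(\phi_m)$. Lemma 6 and Proposition 7(ii), used with $2M$ in place of $M$, give
$$\sum_{|m|\le M}|r_m|^2\lesssim M^2/S\qquad(1\le M\le 2M_1).$$
We also have
$$\frac{c_n(\phi_{m+1})}{d_{m+1}}-\frac{c_n(\phi_m)}{d_m}=\frac{r_m}{(m+\nu)d_m}.$$
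Sum this identity and apply Cauchy–Schwarz on dyadic blocks. For $|m|\le M_1$ we obtain
$$|c_n(\phi_m)-d_mc_n(\phi_0)|\lesssim\langle m\rangle^{\nu-\frac12}\sum_{|k|\le|m|}\langle k\rangle^{-\nu-\frac12}|r_k|\lesssim\sqrt{\langle m\rangle/S}.$$
Set $\gamma_m=\sum_na_{n+m}\bar a_nc_n(\phi_0)$. By (15), for $1\le M\le M_1$,
$$\sum_{|m|\le M}\big|\langle|F|^2,\phi_m\rangle-d_m\gamma_m\big|^2\lesssim M^2/S .$$

Take $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\zeta_m=\zeta(m/M_1)$. Let $f_1$ be the sum, over the finitely many ladders, of $\sum_m\zeta_md_m\gamma_m\phi_m$. The bound on $f_2$ in (17) now holds.

To bound $f_1$, put $v_m=\zeta_md_m$. Then
$$2mv_m-\beta_{m-1}v_{m-1}-\beta_mv_{m+1}=-d_m\big(m(\zeta_{m+1}-2\zeta_m+\zeta_{m-1})+\nu(\zeta_{m+1}-\zeta_{m-1})\big),$$
which is $O(|d_m|/M_1)$. Apply (5) and Lemma 5 to the ladder $(\phi_m)$ with $\sinh r=M_1$. This gives
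$$\Big\|\sum v_m\phi_m\Big\|_\infty^2\lesssim\sum_{|m|\le3M_1}|d_m|^2\lesssim M_1^{2\nu}.$$

Inserting the factors $\gamma_m$ amounts to averaging rotations against the function
$$\Big(\sum_na_ne^{-in\theta}\Big)\Big(\sum_n\bar a_nc_n(\phi_0)e^{in\theta}\Big).$$
Its norm in $L^1(d\theta/2\pi)$ is at most $\sup_{n\ge\tau}|c_n(\phi_0)|$. By Lemma 6 and Proposition 7(ii), with $M=1$ and $\nu'=3\nu/4$, this is $O(S^{-3\nu/4})$. So each ladder contributes $O(S^{-3\nu/4+2\nu/3})=O(S^{-\delta/12})$ to $f_1$. This proves (17).

Integration by parts gives $\|A_\rho\mathcal L^5\|_{L^2\to L^2}\lesssim\rho^{-10}$. Hence
$$\|A_\rho f_2\|\lesssim\sum_{k\ge0}2^{-10k}\|\Pi_{2^k/\rho}f_2\| .$$
If $2^k/\rho\le M_1$, use (17). Otherwise $2^k>S^{1/6}$, and (16) gives
$$\|\Pi_{2^k/\rho}f_2\|\lesssim2^{3k/2}S^{3/4}\le2^{9k}S^{-1/2}.$$
Thus $\|A_\rho f_2\|\lesssim1/(\rho\sqrt S)$. Since $\|A_\rho f_1\|_\infty\le\varepsilon/2$, Chebyshev's inequality proves (b). ∎

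## 6. Proofs of Theorem 1 and Corollary 2

### Step 1: an exact formula

Let $u^{(k)}$ be the holomorphic extension of the $(\tau+k)$-form whose lift is $R^ku_\tau$. Then
$$u^{(k+1)}=\big((Z-\tilde Z)\partial_Z+\tau+k\big)u^{(k)}.$$
On the holomorphic disc $t\mapsto P_t$, $|t|<1$, we have $(Z-\tilde Z)\partial_Z=(1-t)\partial_t$. Hence
$$\partial_t\big[(1-t)^{-\tau-k}u^{(k)}(P_t)\big]=(1-t)^{-\tau-k-1}u^{(k+1)}(P_t).$$
Apply Taylor's formula with $u|g$ in place of $u$, and use (2). For $0\le t<1$ we get
$$U(gP_t)=|F_t(g)|,\qquad F_t=\sum_{k\ge0}a_k(t)u_{\tau+k},\qquad a_k(t)=(1-t)^\tau\frac{t^k}{k!}\alpha_\tau\cdots\alpha_{\tau+k-1}. \tag{18}$$

Let $p_k=\binom{\tau+k-1}{k}(1-t)^\tau t^k$. These are the negative binomial probabilities, with mean $\tau t/(1-t)$. Since $\sum_{n\ge\tau}1/(n(n+1))=1/\tau$,
$$a_k(t)=p_k(1+k/\tau)^{1/2}e^{O(|\lambda|/\tau)}.$$
Maximizing over $t$ and using Stirling's formula gives
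$$p_k(1+k/\tau)\lesssim\Big(\frac1\tau+\frac1{k+1}\Big)^{1/2}.$$
Also $\sum p_k/(k+1)\le\min\{1,1/(t(\tau-1))\}$. By Jensen's inequality,
$$\|F_t\|^2\lesssim(1+t\tau)^{-1/2}e^{O(|\lambda|/\tau)}\qquad(0\le t<1). \tag{19}$$

Put $J(t)=\int_X\log|F_t|$. Then $J(t)\le\log\|F_t\|$, so (19) proves the lower bound in Theorem 1.

For $t\le\frac34$ the mean of $(p_k)$ is at most $3\tau$. Thus $\sum_{k\le6\tau}p_k\ge\frac12$, and $\sum p_k^2\gtrsim1/\tau$. Lemma 5 gives $|u_{\tau+k}|\lesssim\sqrt{\tau+k}$. Since $|\lambda|/\tau\le\sigma$, there is $\Lambda\asymp\sigma+\log\tau$ such that
$$\|F_t\|_\infty\le e^\Lambda,\qquad\|F_t\|\ge2e^{-\Lambda}\qquad(0\le t\le\tfrac34). \tag{20}$$
Note that $\Lambda\lesssim\sigma\log S$.

### Step 2: one shell

Let $\mathcal D\subset G$ be a compact set that projects onto $X$, and put
$$\mathcal K_0=\{gP_t:g\in\mathcal D,\ \tfrac13\le t\le\tfrac23\}.$$
Fix $r_0>0$ so small that the Euclidean $10r_0$-neighbourhood $\mathcal U$ of $\mathcal K_0$ is relatively compact in $\{\frac14<t<\frac34\}$. Let $\mathcal K_1$ be the $r_0$-neighbourhood of $\mathcal K_0$.

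On $\mathcal U$, the function
$$v=\Lambda-\log U=\Lambda+\tau\Phi-\log|u^{\mathbb C}|$$
is nonnegative by (20). It satisfies $\Delta v\le C\tau$ as a distribution, because $\Phi$ is smooth off $\mathbb H$ and $\log|u^{\mathbb C}|$ is subharmonic. Let $r(P)$ be the distance from $P$ to the set
$$\mathcal E=\{Q\in\mathcal U:v(Q)\le2\Lambda\}.$$

Suppose that $P=gP_t\in\mathcal K_1$ and $r(P)>\rho$, where $\rho\le2r_0$. By (20), $\mathfrak m_t\le\frac14$ on a ball of radius $\asymp\rho$ about $g$. So $A_{c\rho}\mathfrak m_t(g)\le\frac14$ for a fixed small $c>0$. Theorem 3(b), integrated in $t$, gives
$$\operatorname{vol}\{P\in\mathcal K_1:r(P)>\rho\}\lesssim\frac1{S\rho^2}\qquad(0<\rho\le2r_0). \tag{21}$$
(For $c\rho<S^{-1/2}$ this bound is trivial.)

If $r(P)>r_0$ at some $P\in\mathcal K_0$, then $r>r_0/2$ on $B(P,r_0/2)$. This contradicts (21) for large $S$. Hence $r\le r_0$ on $\mathcal K_0$ and $r\le2r_0$ on $\mathcal K_1$. Integrating (21) over $\rho\ge S^{-1/2}$ gives
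$$\int_{\mathcal K_1}r^2\lesssim\frac{\log S}S. \tag{22}$$

By Vitali's lemma there are disjoint balls $B_i=B(P_i,r_i/2)$, with $P_i\in\mathcal K_0\setminus\mathcal E$ and $r_i=r(P_i)$, such that the balls $5B_i$ cover $\mathcal K_0\setminus\mathcal E$. Choose $Q_i\in\mathcal E$ at distance $r_i$ from $P_i$. Then $5B_i\subset B(Q_i,4r_i)\subset\mathcal U$.

The function $v-C\tau|\cdot-Q_i|^2$ is superharmonic, and $v\ge0$. Since $r\ge r_i/2$ on $B_i$, the mean value inequality gives
$$\int_{5B_i}v\le\int_{B(Q_i,4r_i)}v\lesssim r_i^4(\Lambda+\tau r_i^2)\lesssim\int_{B_i}(\Lambda+\tau r^2).$$
Sum over $i$, and use (22) together with $v\le2\Lambda$ on $\mathcal E$. This gives $\int_{\mathcal K_0}v\lesssim\sigma\log S$. Consequently there is $t_0\in[\frac13,\frac23]$ with
$$J(t_0)\ge-C\sigma\log S. \tag{23}$$

### Step 3: every slice

On the strip $|\operatorname{Im}w|<1$, the function
$$w\longmapsto\int_X\log\big|(u|g)^{\mathbb C}(w+i,w-i)\big|\,dg$$
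is subharmonic. A real translation of $w$ is a right translation of $g$, so this function depends only on $\operatorname{Im}w$. At $w=it$ with $0\le t<1$ it equals $J(t)$, because $(it+i,it-i)$ is the image of $P_t$ under $z\mapsto(1-t)z$. Therefore $J$ is finite and convex on $[0,1)$.

Given $t\in[0,1)$, put $t'=(4t_0-t)/3\in(0,1)$. Convexity, (19) and (23) give
$$J(t)\ge4J(t_0)-3J(t')\ge-C\sigma\log S .$$
Finally, $|\log a|\le\log(1+a^2)-\log a$ for $a>0$. Hence
$$\int_X\big|\log|F_t|\big|\le\log(1+\|F_t\|^2)-J(t)\lesssim\sigma\log S .$$
This proves Theorem 1. ∎

### Proof of Corollary 2

The map $(g,t)\mapsto gP_t$ from $G\times[0,1)$ to $\mathcal G$ is smooth, proper and onto. So Theorem 1 gives $\|\log U\|_{L^1(\mathcal K)}\le C_{\mathcal K}\sigma\log S$ for every compact $\mathcal K$. Since
$$\mathcal Z_u-\tau\omega=\tfrac i\pi\partial\bar\partial\log U,$$
integration by parts proves (a). It also gives
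$$\operatorname{err}(P,\rho)\le C_\eta\,\tau^{-1}\rho^{-6}\int_{B(P,\rho)}|\log U| .$$
Integrating in $P$, or taking the supremum, proves (b). ∎

## 7. Proof of Theorem 4

The case $\beta=0$ follows from Theorem 1, so let $\beta>0$. The ladder is now indexed by $\mathbb Z$, and $u_0$ is a Laplace eigenfunction on $Y$ with eigenvalue $\lambda\to\infty$. We use two known facts.

- The distributions $\sum_mu_m\bar u_0$ are the microlocal lifts of $u_0$. Up to a fixed rotation of the fibres, their limits are the semiclassical measures of $u_0$ [Z1].
- Every semiclassical measure on a compact hyperbolic surface has full support [DJ].

**Growth.** Fix $0<t<1$. Formula (18) still holds, and uniformly in $k$,
$$\frac{a_{k+1}(t)}{a_k(t)}=(1+o(1))\,q\Big(\frac{k+1}\tau\Big),\qquad q(x)=\frac{t\sqrt{(1+x)^2+\beta^2}}x .$$
The function $q$ decreases from $\infty$ to $t$. It equals $1$ at
$$x_t=\frac{t^2+t\sqrt{1+\beta^2(1-t^2)}}{1-t^2}.$$
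Thus the coefficients concentrate at $k=(x_t+o(1))\tau$, with geometrically decaying tails. By Lemma 5, both $\tau^{-1}\log\|F_t\|$ and $\tau^{-1}\log\sum_k a_k(t)\|u_{\tau+k}\|_\infty$ tend to
$$\log(1-t)+\int_0^{x_t}\log q(x)\,dx=\psi_\beta(t).$$
The last equality holds because both sides vanish as $t\to0$ and have derivative $x_t/t-1/(1-t)$. Since $(1-t)^{-\tau}a_k(t)$ is nondecreasing in $t$ and $\psi_\beta$ is continuous,
$$\tau^{-1}\log|u^{\mathbb C}|\le\Psi+o(1)\quad\text{locally uniformly on }\mathcal G,\qquad\Psi:=\Phi+\psi_\beta. \tag{24}$$

**Full support.** Let $F=F_t/\|F_t\|$ and $\varrho=\sqrt{(1+x_t)^2+\beta^2}$. By the concentration of the coefficients, up to $o(\tau)$ in $L^2$,
$$WF=\tau(1+x_t)F,\qquad RF=\tau\varrho F,\qquad LF=-\tau\varrho F .$$
Choose $r$ with $\tanh r=(1+x_t)/\varrho$, and put $F'=e^{-rH}F=\sum a_n'u_n$. The formula for $W_r$ and the identity
$$e^{rH}Re^{-rH}=H+\tfrac12\cosh r\,(R-L)-\sinh r\,W$$
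give $WF'=o(\tau)$ and $RF'=\tau\beta F'+o(\tau)$. Since $\alpha_n=\tau\beta+o(\tau)+O(|n|)$, it follows that
$$\sum n^2|a'_n|^2=o(\tau^2),\qquad\|\nabla a'\|=o(1).$$

Fix a smooth $\phi$ of weight $m$. As $\alpha_n\gtrsim\tau$ and $|\alpha_{n+m}-\alpha_n|\le|m|$, equation (6) gives $c_{n+1}(\phi)-c_n(\phi)=O_{\phi,\beta}(1/\tau)$. Hence
$$\langle|F'|^2,\phi\rangle=\sum a'_{n+m}\overline{a'_n}\,c_n(\phi)=\langle u_m\bar u_0,\phi\rangle+o(1).$$
By the two facts above, every weak limit of $|F'|^2$ has full support. The same holds for its fixed translate $|F|^2$.

**Conclusion.** Full support and (24) show that, for every closed ball $B\subset\mathcal G$,
$$\sup_B\big(\tau^{-1}\log|u^{\mathbb C}|-\Psi\big)\to0 .$$
By the compactness theorem for subharmonic functions and Hartogs' lemma [H, Theorem 4.1.9], every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. This limit satisfies $v\le\Psi$ almost everywhere, and $\sup_B(v-\Psi)\ge0$ for every $B$. Upper semicontinuity then gives $v\ge\Psi$ everywhere. So $v=\Psi$ almost everywhere, and the whole sequence converges. ∎
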